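\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\La}{\mathrm{La}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{A short proof of the bound on the number of families avoiding a subposet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jiang, Longbrake and Yepremyan proved that if a poset $P$ is not an antichain, then $2^{[n]}$ has at most $2^{O(\La^*(n,P))}$ induced $P$-free subfamilies, where $\La^*(n,P)$ is the maximum size of such a subfamily. We give a short elementary proof, which uses neither containers nor supersaturation. It also improves their quantitative bound: if $\La^*(n,P)\leq C_P\binom{n}{\floor{n/2}}$ for all large $n$, then the number of induced $P$-free families is at most $27^{(C_P+o(1))\binom{n}{\floor{n/2}}}$.
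\end{abstract}

\section{Introduction}

We write $2^{[n]}$ for the Boolean lattice of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, and $N_n=\binom{n}{\floor{n/2}}$ for the size of its middle level. Let $P$ be a finite poset. A family $\F\subseteq 2^{[n]}$ is \emph{induced $P$-free} if no subfamily of $\F$, ordered by inclusion, is isomorphic to $P$. The maximum size of an induced $P$-free family in $2^{[n]}$ is denoted by $\La^*(n,P)$, and the number of such families by $\forb^*(n,P)$. Methuku and P\'alv\"olgyi~\cite{MP} proved the following general bound on the first quantity. Tomon~\cite{Tomon} later improved the constant for posets of bounded height.

\begin{theorem}[\cite{MP}]\label{thm:MP}
Every finite poset $P$ has a constant $C_P$ with $\La^*(n,P)\leq C_PN_n$ for all $n$.
\end{theorem}

This paper is about the second quantity. Taking all subfamilies of an extremal family gives $\forb^*(n,P)\geq 2^{\La^*(n,P)}$, and one would like an upper bound of the same form. The corresponding problem for graphs and hypergraphs has been studied extensively with the container method; see Morris and Saxton~\cite{MS} and Ferber, McKinley and Samotij~\cite{FMS}. For posets, the case of a two-element chain is Dedekind's problem, where Kleitman~\cite{Kleitman} obtained $2^{(1+o(1))N_n}$. Asymptotically sharp exponents are also known for tree posets, by Jiang, Longbrake, Spiro and Yepremyan~\cite{JLSY}, and for graded posets of height $h$ when the families are confined to the $h$ middle levels, by Ai, Liu and Song~\cite{ALS}. For arbitrary posets, Jiang, Longbrake and Yepremyan~\cite{JLY} proved the following.

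\begin{theorem}[\cite{JLY}]\label{thm:succinct}
If the poset $P$ is not an antichain, then
\[\forb^*(n,P)\leq 2^{O(\La^*(n,P))}.\]
\end{theorem}

They deduce this from Theorem~\ref{thm:MP} and a quantitative statement: if $\La^*(n,P)\leq C_PN_n$ for all large $n$, then for all large $n$,
\begin{equation}\label{eq:JLY}
\forb^*(n,P)\leq \exp\left(490\frac{|P|^2}{\log |P|}C_PN_n\right).
\end{equation}
Their proof of \eqref{eq:JLY} establishes a balanced supersaturation theorem and then iterates the container lemma of Balogh and Samotij~\cite{BS}. We give a direct proof, in which the factor $490|P|^2/\log|P|$ becomes an absolute constant.

\begin{theorem}\label{thm:main}
Let $P$ be a poset, and let $C_P>0$ and $n_0$ be such that $\La^*(n,P)\leq C_PN_n$ whenever $n\geq n_0$. Then
\[\forb^*(n,P)\leq 27^{(C_P+o(1))N_n}.\]
In particular, since $\ln 27<3.3$, we have $\forb^*(n,P)\leq \exp(3.3\,C_PN_n)$ for all large $n$.
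\end{theorem}

Theorem~\ref{thm:main} implies \eqref{eq:JLY}, and hence Theorem~\ref{thm:succinct}. Its proof quotes only the two standard estimates for binomial coefficients recalled in Section~\ref{sec:prelim}. As in~\cite{JLY}, Theorem~\ref{thm:MP} serves only to supply the constant $C_P$ when deducing Theorem~\ref{thm:succinct}. Whether the base $27$ can be lowered to $2$, a question raised in~\cite{JLY}, is not settled here, and we do not treat the supersaturation results of that paper.

The idea is to delete the elements of the ground set one at a time, in random order, merging sets as they become equal. We show that an induced $P$-free family shrinks geometrically: after $b$ deletions it has at most about $(b+1)2^{-b}C_PN_n$ members on average. Each deletion can be undone by making a three-way choice for every surviving set. Since $\sum_{b\geq1}(b+1)2^{-b}=3$, about $3C_PN_n$ such choices determine the family.

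The ingredients have earlier sources. Counting by repeated contraction is Klazar's method~\cite{Klazar} for deriving the Stanley--Wilf conjecture from the F\"uredi--Hajnal conjecture. In his setting contraction preserves the forbidden pattern condition, whereas deleting an element can create copies of $P$. To get around this we use the system of intervals from the Blob Lemma of Axenovich and Walzer~\cite{AW} in poset Ramsey theory, a technique that goes back to Kierstead and Trotter~\cite{KT}. We average it over permutations in the manner of Lubell~\cite{Lubell}. Averaging the bound on $\La^*$ over random copies of a smaller Boolean lattice is also a step in~\cite{JLY}.

\section{Preliminary Lemmas}\label{sec:prelim}

Throughout, $\sigma$ is a uniformly random permutation of $[n]$, and $\sigma(\F)=\{\sigma(F):F\in\F\}$. If $\F$ is induced $P$-free, then so is $\sigma(\F)$.

\begin{definition}
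For $A\subseteq B\subseteq[n]$, let $[A,B]=\{X:A\subseteq X\subseteq B\}$. We call this a \emph{$(k,b)$-interval} if $|A|=k$ and $|B\setminus A|=b$. Given $\F\subseteq 2^{[n]}$, let $p_{k,b}$ be the proportion of $(k,b)$-intervals that contain a member of $\F$.
\end{definition}

Permutations of $[n]$ act transitively on the $(k,b)$-intervals, so every fixed $(k,b)$-interval $I$ satisfies
\begin{equation}\label{eq:transitive}
\PP\big(\sigma(\F)\cap I\neq\emptyset\big)=p_{k,b}.
\end{equation}
The next lemma is the only place where we use that a family is induced $P$-free.

\begin{lemma}\label{lem:intervals}
Let $\F\subseteq 2^{[n]}$ be induced $P$-free, let $b,m$ be positive integers with $m+b\leq n$, and let $s$ be an integer. Let $J\subseteq\{0,\dots,m\}$ be such that $0\leq s+bi\leq n-m-b$ for all $i\in J$. Then
\[\sum_{i\in J}\binom{m}{i}p_{s+(b+1)i,\,b}\leq \La^*(m,P).\]
\end{lemma}

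\begin{proof}
For $0\leq j\leq n-m$ put $D_j=\{m+1,\dots,m+j\}$. To each $S\subseteq[m]$ with $|S|\in J$ assign the $(s+(b+1)|S|,\,b)$-interval
\[I_S=\big[\,S\cup D_{s+b|S|},\ S\cup D_{s+b(|S|+1)}\,\big].\]
If $S\neq T$, $X\in I_S$ and $Y\in I_T$, then $X\subseteq Y$ if and only if $S\subseteq T$. Indeed, $X\subseteq Y$ gives $S=X\cap[m]\subseteq Y\cap[m]=T$. Conversely, $S\subsetneq T$ gives $|S|+1\leq|T|$, and so
\[X\subseteq S\cup D_{s+b(|S|+1)}\subseteq T\cup D_{s+b|T|}\subseteq Y.\]

Let $\G\subseteq 2^{[m]}$ consist of those $S$ for which $I_S$ meets $\sigma(\F)$. Choosing one member of $\sigma(\F)$ from each of these intervals gives a subfamily of $\sigma(\F)$ isomorphic to $\G$. Hence $\G$ is induced $P$-free, and $|\G|\leq\La^*(m,P)$ for every $\sigma$. By \eqref{eq:transitive}, the sum in the statement equals $\EE|\G|$.
\end{proof}

\begin{definition}
For $\F\subseteq 2^{[n]}$ and $0\leq j\leq n$, the \emph{trace} of $\F$ on $[j]$ is $\tr_j(\F)=\{F\cap[j]:F\in\F\}$. The \emph{weight} of $\F$ is $w(\F)=\sum_{j=0}^{n-1}|\tr_j(\F)|$.
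\end{definition}

\begin{lemma}\label{lem:encoding}
For every integer $t\geq0$, at most $3^t$ nonempty families $\F\subseteq 2^{[n]}$ have $w(\F)\leq t$.
\end{lemma}

\begin{proof}
For $0\leq j<n$ and $A\in\tr_j(\F)$, the family $\tr_{j+1}(\F)$ contains $A$, or $A\cup\{j+1\}$, or both. Record which of the three cases occurs by a letter from $\{0,1,2\}$. List these $w(\F)$ letters in order of increasing $j$, taking the sets $A$ lexicographically for each $j$, and append zeros to reach length $t$. This word determines $\F$. Indeed, $\tr_0(\F)=\{\emptyset\}$, and once $\tr_j(\F)$ is known, the next $|\tr_j(\F)|$ letters give $\tr_{j+1}(\F)$. Finally, $\tr_n(\F)=\F$.
\end{proof}

We also need the de Moivre--Laplace estimate (see~\cite[Chapter VII]{Feller}): as $r\to\infty$, we have $N_r=(1+o(1))2^r\sqrt{2/(\pi r)}$ and
\begin{equation}\label{eq:local}
\frac{1}{N_r}\binom{r}{k}=(1+o(1))\,e^{-2(k-r/2)^2/r}\qquad\text{uniformly for }|k-r/2|=O(r^{3/5}).
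\end{equation}
For the tails we use the Chernoff bound: for $x>0$,
\begin{equation}\label{eq:tail}
\sum_{k:\,|k-r/2|>x}\binom{r}{k}\leq 2^{r+1}e^{-2x^2/r}.
\end{equation}

\section{Proof of Main Theorem}

Fix $P$, $C_P$ and $n_0$ as in Theorem~\ref{thm:main}. In this section $n\to\infty$, and all error terms are uniform in the family $\F$ and in the integers $b$ and $k$ under consideration. We begin with the geometric decay of traces.

\begin{theorem}\label{thm:trace}
If $\F\subseteq 2^{[n]}$ is induced $P$-free and $1\leq b\leq\log_2n$, then
\[\EE\,|\tr_{n-b}(\sigma(\F))|\leq(1+o(1))\,\frac{b+1}{2^b}\,C_PN_n.\]
\end{theorem}

\begin{proof}
Put $\ell=n-b$ and $m=\floor{n/2}$. A set $A\subseteq[\ell]$ lies in $\tr_\ell(\sigma(\F))$ exactly when $\sigma(\F)$ meets the $(|A|,b)$-interval $[A,A\cup\{\ell+1,\dots,n\}]$. So by \eqref{eq:transitive},
\begin{equation}\label{eq:levels}
\EE\,|\tr_\ell(\sigma(\F))|=\sum_{k=0}^{\ell}\binom{\ell}{k}p_{k,b}.
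\end{equation}
Call $k$ \emph{central} if $|k-\ell/2|\leq n^{3/5}$. By \eqref{eq:tail}, the other values of $k$ contribute at most $2^{\ell+1}e^{-2n^{1/5}}=o(N_\ell)$ to \eqref{eq:levels}.

We match each central level $k$ of $2^{[\ell]}$ with the level
\[i(k)=\floor{\frac m2+\frac{k-\ell/2}{b+1}}\]
of $2^{[m]}$. We have $|i(k)-m/2|\leq\frac12|k-\ell/2|+1$ and $4m\geq\ell$. Therefore $(i(k)-m/2)^2/m\leq(k-\ell/2)^2/\ell+o(1)$, and \eqref{eq:local} gives
\begin{equation}\label{eq:compare}
\frac{1}{N_\ell}\binom{\ell}{k}\leq(1+o(1))\frac{1}{N_m}\binom{m}{i(k)}.
\end{equation}

Let $K$ be the set of central $k$ in one residue class modulo $b+1$. Increasing $k$ by $b+1$ increases $i(k)$ by one. Hence $i$ is injective on $K$, and there is an integer $s$ with $k=s+(b+1)i(k)$ for all $k\in K$. Both $i(k)$ and $s+b\,i(k)=k-i(k)$ are $n/4+O(n^{3/5})$, while $m$ and $n-m-b$ are $n/2+O(\log n)$. So for large $n$, Lemma~\ref{lem:intervals} applies with $J=i(K)$, and yields
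\[\sum_{k\in K}\binom{m}{i(k)}p_{k,b}\leq\La^*(m,P)\leq C_PN_m.\]
By \eqref{eq:compare}, each of the $b+1$ sets $K$ thus contributes at most $(1+o(1))C_PN_\ell$ to \eqref{eq:levels}. The theorem follows, since $N_\ell=(1+o(1))2^{-b}N_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F\subseteq2^{[n]}$ be induced $P$-free. We bound $\EE\,|\tr_{n-b}(\sigma(\F))|$ by Theorem~\ref{thm:trace} when $b\leq\log_2n$, and by $2^{n-b}$ otherwise. Summing over $1\leq b\leq n$,
\[\EE\,w(\sigma(\F))\leq(1+o(1))\,C_PN_n\sum_{b\geq1}\frac{b+1}{2^b}+\frac{2^{n+1}}{n}=(3C_P+o(1))N_n.\]
So there is an integer $t=(3C_P+o(1))N_n$, independent of $\F$, such that some permutation of $[n]$ maps $\F$ to a family of weight at most $t$. The permutation and the image together determine $\F$. Counting the empty family separately, Lemma~\ref{lem:encoding} gives
\[\forb^*(n,P)\leq1+n!\cdot3^t=27^{(C_P+o(1))N_n}.\qedhere\]
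\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:succinct}]
Since $P$ is not an antichain, the middle level of $2^{[n]}$ is induced $P$-free, so $\La^*(n,P)\geq N_n\geq1$. With $C_P$ from Theorem~\ref{thm:MP}, Theorem~\ref{thm:main} gives $\forb^*(n,P)\leq\exp(3.3\,C_P\La^*(n,P))$ for all large $n$. Enlarging the constant covers the finitely many remaining $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J.~Ai, M.~Liu and Z.~Song. Forbidden graded posets in middle levels: supersaturation, enumeration and randomness. arXiv:2610.28413, 2026.

\bibitem{AW} M.~Axenovich and S.~Walzer. Boolean lattices: Ramsey properties and embeddings. \emph{Order}, 34:287--298, 2017.

\bibitem{BS} J.~Balogh and W.~Samotij. An efficient container lemma. \emph{Discrete Anal.}, Paper No.~17, 2020.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~I}. Wiley, third edition, 1968.

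\bibitem{FMS} A.~Ferber, G.~McKinley and W.~Samotij. Supersaturated sparse graphs and hypergraphs. \emph{Int. Math. Res. Not.}, 2020(2):378--402, 2020.

\bibitem{JLSY} T.~Jiang, S.~Longbrake, S.~Spiro and L.~Yepremyan. Tree posets: supersaturation, enumeration, and randomness. arXiv preprint, 2024.

\bibitem{JLY} T.~Jiang, S.~Longbrake and L.~Yepremyan. On the number of families avoiding a subposet. arXiv preprint, March 2026.

\bibitem{KT} H.~A. Kierstead and W.~T. Trotter. A Ramsey theoretic problem for finite ordered sets. \emph{Discrete Math.}, 63:217--223, 1987.

\bibitem{Klazar} M.~Klazar. The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture. In \emph{Formal Power Series and Algebraic Combinatorics}, pages 250--255. Springer, 2000.

\bibitem{Kleitman} D.~Kleitman. On Dedekind's problem: the number of monotone Boolean functions. \emph{Proc. Amer. Math. Soc.}, 21:677--682, 1969.

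\bibitem{Lubell} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory}, 1:299, 1966.

\bibitem{MP} A.~Methuku and D.~P\'alv\"olgyi. Forbidden hypermatrices imply general bounds on induced forbidden subposet problems. \emph{Combin. Probab. Comput.}, 26:593--602, 2017.

\bibitem{MS} R.~Morris and D.~Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.}, 298:534--580, 2016.

\bibitem{Tomon} I.~Tomon. Forbidden induced subposets of given height. \emph{J. Combin. Theory Ser. A}, 161:537--562, 2019.

\end{thebibliography}

\end{document}
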